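\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\e{\epsilon}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\hB{\hat{\mathcal{B}}}
\def\pB{{}^\prime\mathcal{B}}
\def\Z{\mathcal{Z}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dia}{dia}

\begin{document}
\title{Completeness of differential chains in open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrison's differential chains in an open set $U\subseteq\R^n$ form an inductive limit of Banach spaces, predual to the forms with bounded derivatives of all orders. We settle the question, left open by Harrison and Pugh, whether this space is complete. If $U$ satisfies a weak H\"older condition, which we call tameness, then the space is Hausdorff and complete, and every weakly Cauchy sequence converges in one of the defining norms. The H\"older rate is optimal: every non-H\"older modulus admits a plane domain for which the space is not even Hausdorff. For simply connected plane domains, tameness is equivalent to our conclusion. Finally, there is a domain in $\R^3$ for which the completion is not an inductive limit of normed spaces of any kind.
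\end{abstract}
\maketitle

\section{Introduction}

A space of generalized domains is useful to the extent that one can take limits in it. Harrison \cite{H1} set out to build a predual to differential forms which carries the operators of calculus and is Hausdorff, separable and complete. Her space of differential $k$-chains in an open set $U\subseteq\R^n$ is the inductive limit
\[ \pB_k(U)=\varinjlim_r\hB_k^r(U) \]
of the completions of Dirac chains in a decreasing sequence of norms, the $B^r$ norms. Her main theorem about this space identifies its dual with the Fr\'echet space $\B_k(U)$ of forms with bounded derivatives of all orders, and she proves that $\pB_k(\R^n)$ is Hausdorff and separable \cite[\S\S2.12, 6]{H1}.

Completeness is not proved there. Harrison and Pugh \cite{HP} record it as unknown and pass to the abstract completion, which is also the completion of Dirac chains in the Mackey topology. Elements of that space need not have a finite class $B^r$, and it is the $B^r$ norms on which the estimates of the theory rest. In this paper we show that the answer depends on the shape of $U$, and we locate the threshold.

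\subsection{Tame open sets}
For $p,q\in U$, let $\len(p,q)$ and $\dia(p,q)$ be the infima of the lengths and of the diameters of paths in $U$ from $p$ to $q$. Both are infinite if there is no such path. Let $d_s(p,q)\le\len(p,q)$ be the $B^s$ distance between the unit masses at $p$ and $q$.

\begin{defn}
The set $U$ is \emph{tame}, with exponents $s\in\{1,2,\dots\}$ and $\theta\in(0,1]$, if there are arbitrarily small $\e>0$ for which
\begin{equation}\label{tame}
\dia(p,q)<\e\quad\Longrightarrow\quad d_s(p,q)\le\e^\theta .
\end{equation}
\end{defn}

A constant factor on the right can be absorbed by lowering $\theta$. Tame sets need not be bounded, connected or regular. They include all sets with $\len\le C\dia^\theta$ at small scales, and all simply connected plane domains of finite inner diameter (Examples \ref{ex:tame}).

Our main result, Theorem \ref{thm:main}, is that \emph{for tame $U$ the space $\pB_k(U)$ is Hausdorff and complete.} Moreover, its elements are exactly the linear functionals on forms which obey the bounded convergence theorem, and
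\[
\int_{J_i}\omega\ \text{ converges for each }\omega\in\B_k(U)
\quad\Longrightarrow\quad
J_i\text{ converges in some $B^r$ norm.}
\]
In particular, the differentiability hypothesis in Harrison's Leibniz rule can be tested one form at a time (Corollary \ref{cor:leibniz}).

\subsection{Sharpness}
Three results show how much of the hypothesis is needed.
\begin{itemize}
\item \emph{The H\"older rate is optimal.} A condition $\dia<\e\Rightarrow\len\le h(\e)$ forces $\pB_k(U)$ to be Hausdorff and complete if and only if $\liminf_{\e\to0}h(\e)/\e^\theta<\infty$ for some $\theta>0$ (Theorem \ref{thm:sharp}). In particular the Hausdorff property, stated for general open sets in \cite{H2,HP}, can fail.
\item \emph{In a simply connected plane domain, tameness is necessary} for the conclusions of Theorem \ref{thm:main} (Theorem \ref{thm:plane}). Completeness itself can fail in such a domain (Example \ref{ex:plane}).
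\item \emph{No other choice of norms works for all open sets.} There is a bounded domain in $\R^3$ for which $\pB_k(U)$ is Hausdorff and incomplete, and its completion is not an inductive limit of normed spaces (Theorem \ref{thm:norepair}).
\end{itemize}
We do not claim that tameness is necessary for completeness alone.

\begin{remarks}\mbox{}
\begin{itemize}
\item For $U=\R^n$, the functionals obeying bounded convergence are Schwartz's integrable distributions, and Theorem \ref{thm:main} can be deduced from their theory \cite{S,DD}. P. and S. Dierolf \cite{DD} prove the Schur property for integrable distributions on any open set. Their test functions vanish at the frontier, whereas those of $\B_k(U)$ do not. This is why the geometry of $U$ matters here.
\item Our smoothing operators glue Taylor polynomials by a partition of unity, following Whitney \cite{W1}. Nandi, Rajala and Schultz \cite{NRS} use the same device for density theorems in Sobolev spaces. The function $g$ in \S\ref{sub:sharp} is a relative of Whitney's function which is not constant on a connected critical set \cite{W2}.
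\item Example \ref{ex:plane} follows the pattern of K\"othe's incomplete inductive limit \cite[\S31.6]{K}. The space in Theorem \ref{thm:norepair} is a regular, incomplete (LB)-space. The existence of such spaces, a problem going back to Grothendieck, was recently established in \cite{LB1,LB2}. Our point is that one occurs among the spaces $\pB_k(U)$. The proof does not use those papers.
\end{itemize}
\end{remarks}

\section{Differential chains in open sets}

\subsection{The $B^r$ norms}
A \emph{Dirac $k$-chain} is a finite sum of elements $(p;\alpha)$ with $p\in U$ and $\alpha\in\Lambda_k(\R^n)$. Put $\Delta_u(p;\alpha)=(p+u;\alpha)-(p;\alpha)$. The difference chain $\Delta_{u_1}\cdots\Delta_{u_j}(p;\alpha)$ has order $j$ and weight $\|u_1\|\cdots\|u_j\|\|\alpha\|$. It is \emph{inside} $U$ if the parallelepiped it spans lies in $U$. The norm $\|A\|_{B^r}$ is the infimum of the total weight over all ways of writing $A$ as a sum of difference chains of order at most $r$ inside $U$. The completion is $\hB^r_k(U)$.

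The identity on Dirac chains induces linking maps $u^{r,s}:\hB_k^r(U)\to\hB_k^s(U)$ for $r\le s$. The space $\pB_k(U)$ is their direct limit, with the finest locally convex topology for which the canonical maps $u^r$ are continuous. We do not assume that the linking maps are injective, so $\ker u^r=\bigcup_s\ker u^{r,s}$. A sequence in $\pB_k(U)$ \emph{converges in the $B^r$ norm} if it is the image of a convergent sequence in $\hB^r_k(U)$.

Coordinates on $\Lambda_k(\R^n)$ identify this system with $\binom nk$ copies of the system for $k=0$. \emph{It therefore suffices to prove every theorem for $k=0$.} In the proofs we drop the subscript, take $r\ge1$, and write $J(f)$ for $\int_Jf$. Constants $C$ may depend on $n$ and on the orders of differentiation involved.

By the definition of the norm, the dual $\B^r$ of $\hB^r$ consists of the functions whose difference quotients of order at most $r$ inside $U$ are bounded. Mollification and integration over parallelepipeds show that these are the $C^{r-1}$ functions with locally Lipschitz derivatives of order $r-1$ and
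\[ \|f\|_r:=\max_{0\le j\le r}\|D^jf\|_{L^\infty(U)}<\infty , \]
and that this is the dual norm. Note that it is computed locally. Thus
\[ d_s(p,q)=\|(p;1)-(q;1)\|_{B^s}=\max\{f(p)-f(q):\|f\|_s\le1\}. \]

Let $\B=\bigcap_r\B^r$. A sequence \emph{converges boundedly} in $\B^r$, or in $\B$, if it is bounded there and converges pointwise. By Arzel\`a--Ascoli, bounded convergence in $\B^r$ implies locally uniform convergence of the derivatives of order less than $r$.

\begin{lem}\label{lem:KS}
A linear functional on $\B^r$ belongs to $\hB^r$ if and only if it is continuous under bounded convergence.
\end{lem}
\begin{proof}
Dirac chains with rational data are dense in $\hB^r$. Hence $\hB^r$ is separable, and bounded convergence is weak* convergence of sequences. On the dual of a separable Banach space, a weak* sequentially continuous functional is weak* continuous, by the Krein--\v Smulian theorem \cite[V.12.8]{C}.
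\end{proof}

\subsection{The inductive limit and its completion}\label{sub:completion}
By the universal property, the dual of $\pB$ is $\B$, and its equicontinuous subsets are the bounded subsets of $\B$. So $\pB$ carries the topology of uniform convergence on bounded subsets of $\B$.

\begin{defn}
Let $\Z=\Z(U)$ be the space of linear functionals on $\B$ which are continuous under bounded convergence, with the topology of uniform convergence on bounded sets. Let $\iota:\pB\to\Z$ be the natural map. For $T\in\Z$ put
\[ |T|_r=\sup\{|T(f)|:f\in\B,\ \|f\|_r\le1\}. \]
We say that $J\in\hB^r$ \emph{represents} $T$ if $J(f)=T(f)$ for all $f\in\B$.
\end{defn}

Elements of $\Z$ are continuous on the Fr\'echet space $\B$. By Banach--Steinhaus, a subset of $\Z$ which is bounded on each $f\in\B$ is therefore bounded in some $|\cdot|_r$.

\begin{lem}\label{lem:Z}
The space $\Z$ is the completion of $\iota(\pB)$. Thus $\pB$ is Hausdorff if and only if $\iota$ is injective, and complete if and only if $\iota$ is surjective.
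\end{lem}
\begin{proof}
By Grothendieck's completion theorem \cite[\S21.9]{K}, the completion consists of the linear functionals on $\B$ which are weak* continuous on each equicontinuous set. On such a set the weak* topology is that of pointwise convergence on a countable dense subset of $U$. This is metrizable, so sequences suffice.
\end{proof}

\begin{lem}\label{lem:baire}
If $\pB$ is Hausdorff, then for each $r$ there is an $s\ge r$ with $\ker u^r=\ker u^{r,s}$.
\end{lem}
\begin{proof}
The subspace $\ker u^r$ is closed, hence a Banach space. It is the union of the closed subspaces $\ker u^{r,s}$, so Baire's theorem applies.
\end{proof}

\section{Completeness in tame open sets}

\subsection{Taylor's formula}
Let $\tau^m_xf$ be the Taylor polynomial of $f$ at $x$ of degree $m-1$. Fix $z\in\R^n$ and let $c(x)=(\tau_x^mf)(z)$. On differentiating, the sum telescopes:
\begin{equation}\label{dc}
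\p_ic(x)=\sum_{|\mu|=m-1}\p_i\p^\mu f(x)\,\frac{(z-x)^\mu}{\mu!}.
\end{equation}

\begin{lem}\label{lem:path}
If $p$ and $q$ are joined in $U$ by a path of length at most $\Lambda$ and diameter at most $\delta\le1$, then $d_s(p,q)\le C(\delta+\Lambda\delta^{s-1})$.
\end{lem}
\begin{proof}
Let $\|f\|_s\le1$, and take $m=s$ and $z=q$. Then $c(q)=f(q)$ and $|c(p)-f(p)|\le C\delta$. By \eqref{dc}, $|c(p)-c(q)|\le C\Lambda\delta^{s-1}$.
\end{proof}

\begin{examples}\label{ex:tame}
Suppose there are $a,b>0$ and arbitrarily small $\e$ such that any two points with $\dia<\e$ are joined by a path of diameter at most $C\e^a$ and length at most $C\e^{-b}$. Then $U$ is tame, by Lemma \ref{lem:path} with $a(s-2)\ge b$. This covers the following sets.
\begin{itemize}
\item Sets with $\len\le C\dia^\theta$ at small scales. Among them are $\R^n$, convex sets, bounded Lipschitz domains, the slit disk, and all open subsets of $\R$.
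\item Sets which, for arbitrarily small $\e$, are covered by $\e^{-b}$ open $\len$-balls of radius $\e$. Indeed, the balls meeting a given path contain a chain without repetitions from one end to the other.
\item Simply connected plane domains on which $\len$ is bounded, by (P1) in \S\ref{sec:plane}.
\end{itemize}
\end{examples}

The next lemma is the key step. It derives a Taylor estimate of every order from a bound on a single distance $d_s$, with no path given.

\begin{lem}\label{lem:taylor}
Let $m,s\ge1$ and $0<\lambda\le1$. Suppose that $p,q\in U$ lie within distance $\lambda$ of $z$ and that $d_s(p,q)\le\lambda^s$. Then
\[ |(\tau^m_pf)(z)-(\tau^m_qf)(z)|\le C\lambda^m\|f\|_{m+s},\qquad C=C(n,m,s). \]
\end{lem}
\begin{proof}
Assume $\|f\|_{m+s}\le1$. Let $R=K\lambda$, where $K=K(n,m,s)\ge1$ is chosen below. If $R>1$, the left side is at most $C\le CK^m\lambda^m$. Suppose then that $R\le1$. Differentiating \eqref{dc} gives $|D^jc(x)|\le CR^{m-j}$ for $1\le j\le s$ and $|x-z|\le2R$.

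Choose a smooth $\chi$ equal to $1$ on the closed unit ball and supported in the open ball of radius $2$. Put
\[ g(x)=\chi\Big(\frac{x-z}R\Big)\arctan\frac{c(x)-c(p)}{R^m},\qquad x\in U. \]
Since $\arctan$ and all its derivatives are bounded, $\|g\|_s\le C_0R^{-s}$ with $C_0$ independent of $K$. As $g(p)=0$, we get
\[ |g(q)|\le C_0R^{-s}d_s(p,q)\le C_0K^{-s}. \]
Choose $K$ so that this is at most $\pi/4$. Then $|c(q)-c(p)|\le R^m=K^m\lambda^m$.
\end{proof}

\subsection{Lifting functionals to chains}

\begin{prop}\label{prop:lift}
Let $U$ be tame with exponents $s,\theta$. Given $r\ge1$, put $m=\lfloor rs/\theta\rfloor+1$ and $r'=m+s$. There is a linear map $L:\{T\in\Z:|T|_r<\infty\}\to\hB^{r'}$ such that
\begin{enumerate}
\item $LT$ represents $T$, and $\|LT\|_{B^{r'}}\le|T|_r$;
\item if $J\in\hB^r$ represents $T$, then $LT=u^{r,r'}J$;
\item if $\sup_\nu|T_\nu|_r<\infty$ and $T_\nu(f)$ converges for each $f\in\B$, then $LT_\nu$ converges in $\hB^{r'}$.
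\end{enumerate}
\end{prop}
\begin{proof}
Throughout, $\e<1$ runs through values for which \eqref{tame} holds. Cover $\R^n$ by a grid of open cubes $Q$ of diameter $\e/2$ with bounded overlap. Take a partition of unity $\phi_Q\in C_c^\infty(Q)$ with $|D^j\phi_Q|\le C_j\e^{-j}$. List all pairs $(Q_i,V_i)$ in which $V_i$ is a component of $U\cap Q_i$, and choose $p_i\in V_i$. The functions $\phi_i=\phi_{Q_i}1_{V_i}$ form a smooth, locally finite partition of unity on $U$, with the same bounds on derivatives and overlap.

For a bounded family $a=(a_{i\mu})_{i,\,|\mu|<m}$ and for $f\in\B^{r'}$, define
\[
E_\e a=\sum_{i,\mu}a_{i\mu}\,\phi_i(x)\frac{(x-p_i)^\mu}{\mu!},
\qquad
S_\e f=E_\e\big(\p^\mu f(p_i)\big)=\sum_i\phi_i\,\tau^m_{p_i}f .
\]
The map $E_\e:\ell^\infty\to\B$ takes bounded coordinatewise convergence to bounded convergence in $\B$. Hence $T\circ E_\e\in\ell^1$ for every $T\in\Z$. By Lemma \ref{lem:KS},
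\begin{equation}\label{l1}
T\circ S_\e\in\hB^{r'},\qquad\|T\circ S_\e\|_{B^{r'}}\le\|T\circ E_\e\|_{\ell^1}.
\end{equation}

Let $\lambda=\e^{\theta/s}\ge\e$. If $x\in V_i$, then $d_s(p_i,x)\le\lambda^s$ by \eqref{tame}. For $|\mu|\le r$, apply Lemma \ref{lem:taylor} to $\p^\mu f$, with order $m-|\mu|\ge1$ and $z=q=x$. This gives
\[ |\p^\mu(f-\tau^m_{p_i}f)(x)|\le C\lambda^{m-|\mu|}\|f\|_{r'} . \]
Since $f-S_\e f=\sum\phi_i(f-\tau^m_{p_i}f)$, the product rule yields
\begin{equation}\label{approx}
\|f-S_\e f\|_r\le\eta_\e\|f\|_{r'},\qquad\eta_\e=C\e^{-r}\lambda^m=C\e^{m\theta/s-r}\longrightarrow0 .
\end{equation}
Therefore $\|T\circ S_\e-T\circ S_{\e'}\|_{B^{r'}}\le(\eta_\e+\eta_{\e'})|T|_r$. So $LT:=\lim_{\e\to0}T\circ S_\e$ exists in $\hB^{r'}$, and
\begin{equation}\label{rate}
\|LT-T\circ S_\e\|_{B^{r'}}\le\eta_\e|T|_r .
\end{equation}

(a): By \eqref{approx}, $|LT(f)|\le|T|_r\|f\|_r$ for $f\in\B^{r'}$, and $T(S_\e f)\to T(f)$ for $f\in\B$.

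(b): For $f\in\B^{r'}$ we have $T(S_\e f)=J(S_\e f)\to J(f)$, again by \eqref{approx}.

(c): For fixed $\e$ the sequence $T_\nu\circ E_\e$ is weakly Cauchy in $\ell^1$, hence Cauchy in norm by Schur's theorem. By \eqref{l1}, $T_\nu\circ S_\e$ is Cauchy in $\hB^{r'}$. Since \eqref{rate} is uniform in $\nu$, so is $LT_\nu$.
\end{proof}

\subsection{The completeness theorem}

\begin{thm}[Completeness of differential chains]\label{thm:main}
Let $U\subseteq\R^n$ be a tame open set and $0\le k\le n$.
\begin{enumerate}
\item The space $\pB_k(U)$ is Hausdorff and complete. A linear functional on $\B_k(U)$ is integration over a differential chain if and only if it is continuous under bounded convergence.
\item Every bounded subset of $\pB_k(U)$ is the image of a bounded subset of some $\hB^r_k(U)$.
\item If $J_i\in\pB_k(U)$ and $\int_{J_i}\omega$ converges for every $\omega\in\B_k(U)$, then $J_i$ converges in some $B^r$ norm.
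\end{enumerate}
\end{thm}
\begin{proof}
If $J\in\hB^r$ represents $0$, then $u^{r,r'}J=0$ by Proposition \ref{prop:lift}(b). So $\iota$ is injective. It is surjective by Proposition \ref{prop:lift}(a), and Lemma \ref{lem:Z} gives (a). The set in (b) and the sequence in (c) are bounded in some $|\cdot|_r$, as noted in \S\ref{sub:completion}. Now apply parts (a) and (c) of Proposition \ref{prop:lift}.
\end{proof}

\begin{cor}[Leibniz rule and fundamental theorem]\label{cor:leibniz}
Let $U$ be tame and let $J_t\in\pB_k(U)$ for $a\le t\le b$. Suppose that $t\mapsto\int_{J_t}\omega$ is $C^1$ for each $\omega\in\B_k(U)$. Then $J_t$ is the image of a $C^1$ curve in a single space $\hB_k^r(U)$. Consequently, for every $C^1$ curve $\omega_t$ in $\B_k(U)$,
\[
\frac d{dt}\int_{J_t}\omega_t=\int_{\dot J_t}\omega_t+\int_{J_t}\dot\omega_t,
\qquad\text{and}\qquad
J_b-J_a=\int_a^b\dot J_t\,dt .
\]
\end{cor}
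\begin{proof}
Let $D(t,t')=(J_t-J_{t'})/(t-t')$ for $t\ne t'$. Let $D(t,t)$ be its weak limit, which is a chain by Theorem \ref{thm:main}(c). Then $D$ is weakly continuous on $[a,b]^2$, so $D$ and $J$ are bounded in some $|\cdot|_r$. Apply Proposition \ref{prop:lift}(c) to the values of $D$ along a convergent sequence interlaced with its limit. This shows that $LD$ is norm continuous, so $LJ_t$ is $C^1$. The formulas now follow from calculus in a Banach space.
\end{proof}

When $\dot J_t$ is the prederivative $P_VJ_t$, the second formula is the fundamental theorem for chains in a flow \cite[\S10]{H1}.

\section{Simply connected plane domains}\label{sec:plane}

Let $\varphi$ map the unit disk conformally onto $U\subsetneq\R^2$. We use two classical facts, which hold with an absolute constant $K\ge1$.
\begin{itemize}
\item[(P1)] The hyperbolic geodesic from $p$ to $q$ has length at most $K\len(p,q)$ and diameter at most $K\dia(p,q)$ (Gehring--Hayman; \cite[Theorem 4.20]{P}).
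\item[(P2)] If an arc of the unit circle has harmonic measure at least $1/4$ at $t$, then some hyperbolic ray from $t$ to that arc has image of length at most $K\operatorname{dist}(\varphi(t),\R^2\setminus U)$ \cite[Corollary 4.18]{P}.
\end{itemize}
Fix a smooth $\beta:\R\to[0,1]$ with $\beta=0$ on $(-\infty,1/4]$ and $\beta=1$ on $[3/4,\infty)$.

\subsection{A gap estimate}

\begin{lem}\label{lem:gap}
Let $s\ge1$ and $m=s(s+2)$. There are $c,C>0$ with the following property. If the hyperbolic geodesic $\gamma$ from $p$ to $q$ has diameter at most $\e\le1/(8K)$, then either $d_s(p,q)\ge c$ or $d_m(p,q)\le C\e$.
\end{lem}
\begin{proof}
If some point of $\gamma$ is farther than $\e$ from $\R^2\setminus U$, then $[p,q]\subset U$ and $d_m(p,q)\le\e$. Assume there is no such point. Normalize $\varphi$ so that $\gamma=\varphi([a,b])$, with $a<b$ real and $p=\varphi(a)$.

Put $\eta=8K\e$ and $t_0=a$. Let $t_{i+1}$ be the first $t\in(t_i,b]$ with $d_s(\varphi(t_i),\varphi(t))=\eta$. By uniform continuity the process stops at some $t_N$. Write $p_i=\varphi(t_i)$ and $p_{N+1}=q$, so that $d_s(p_i,p_{i+1})\le\eta$ for all $i\le N$.

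Suppose first that $N<\eta^{-s}$. Let $\|f\|_m\le1$ and $M=s(s+1)$. Apply Lemma \ref{lem:taylor} to each pair $p_i,p_{i+1}$, with order $M$, $z=q$ and $\lambda=\eta^{1/s}$. Summing, we get
\[ |(\tau^M_pf)(q)-f(q)|\le C(N+1)\eta^{s+1}\le C\e. \]
Also $|(\tau_p^Mf)(q)-f(p)|\le C\e$. Hence $d_m(p,q)\le C\e$.

Now suppose that $N\ge\eta^{-s}$. By (P2) there are hyperbolic rays from $t_i$ to the open upper and lower semicircles whose images have length at most $\eta/8$. Let $\sigma_i$ be the union of these two images. It cuts $U$ into components $U_i^-\supset\varphi((-1,t_i))$ and $U_i^+\supset\varphi((t_i,1))$. For $i<N$ choose $f_i$ with $\|f_i\|_s\le1$ and $f_i(p_{i+1})-f_i(p_i)=\eta$. Then
\[ g_i=\beta\big((f_i-f_i(p_i))/\eta\big) \]
is $0$ near $\sigma_i$ and $1$ near $\sigma_{i+1}$, and $\|g_i\|_s\le C\eta^{-s}$.

In particular $\sigma_i$ and $\sigma_{i+1}$ are disjoint, so $\sigma_{i+1}\subset U_i^+$ and $U_i^-\cup\sigma_i\subset U_{i+1}^-$. We may therefore define $g$ to be $0$ on $U_0^-$, $i/N$ on $\sigma_i$, $(i+g_i)/N$ on $U_i^+\cap U_{i+1}^-$, and $1$ on $U_N^+$. It is constant near each $\sigma_i$, and hence $\|g\|_s\le\max(1,C\eta^{-s}/N)\le C$. Since $g(p)=0$ and $g(q)=1$, we get $d_s(p,q)\ge1/C$.
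\end{proof}

\subsection{Characterization}

\begin{thm}\label{thm:plane}
For a simply connected domain $U\subseteq\R^2$ and $0\le k\le2$, the following are equivalent:
\begin{enumerate}
\item $U$ is tame;
\item the conclusions of Theorem \ref{thm:main} hold;
\item $\pB_k(U)$ is Hausdorff, and each convergent sequence converges in some $B^r$ norm.
\end{enumerate}
\end{thm}
\begin{proof}
Only (c) $\Rightarrow$ (a) remains, and we may assume $U\ne\R^2$. Let $\mathcal C$ be the Banach space of bounded sequences in $\hB^1$ whose images tend to zero in $\pB$, with the supremum norm. Let $\mathcal C_s$ be the closed subspace of those whose images tend to zero in $\hB^s$. By (c) and Lemma \ref{lem:baire}, $\mathcal C=\bigcup_s\mathcal C_s$. So $\mathcal C=\mathcal C_s$ for some $s$, by Baire's theorem.

Take $m,c,C$ from Lemma \ref{lem:gap} for this $s$. If $d_m(p_i,q_i)\to0$, then the sequence $(p_i;1)-(q_i;1)$ lies in $\mathcal C$, and so $d_s(p_i,q_i)\to0$. Hence, for all small $\e$, the inequality $d_m\le C\e$ implies $d_s\le c/2$.

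Suppose $\dia(p,q)<\e/K$. By (P1) the geodesic $\gamma$ from $p$ to $q$ has diameter at most $\e$. Lemma \ref{lem:gap}, applied to its subarcs, shows that the continuous function $d_s(p,\cdot)$ omits the interval $(c/2,c)$ on $\gamma$. It vanishes at $p$, so $d_s(p,q)\le c/2$. Lemma \ref{lem:gap} now gives $d_m(p,q)\le C\e$. Thus $U$ is tame.
\end{proof}

\section{Open sets which are not tame}

\subsection{The H\"older threshold}\label{sub:sharp}
Let $h:(0,1]\to(0,1]$ be nondecreasing. We say that $U$ has \emph{modulus} $h$ if, for all small $\e$, $\dia(p,q)<\e$ implies $\len(p,q)\le h(\e)$.

\begin{thm}\label{thm:sharp}
If $\liminf_{\e\to0}h(\e)/\e^\theta<\infty$ for some $\theta>0$, then $\pB_k(U)$ is Hausdorff and complete for every open set $U$ of modulus $h$. Otherwise there is a bounded domain $U\subset\R^2$ of modulus $h$ such that $\pB_k(U)$ is not Hausdorff for $k=0,1,2$.
\end{thm}
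\begin{proof}
In the first case $U$ is tame. In the second, put $Y(\e)=h(\e)/12$. For each integer $l\ge2$ choose $\e_l$ so that $Y(\e)^l>4\e$ for $\e\le\e_l$. Then choose $j_l\ge l$ with $2^{-j_l}<Y(\e_l)$.

Let $I_l=(2^{-l},2^{1-l})$. For $j\ge j_l$, the \emph{slits of type $(l,j)$} are the segments
\[ \{x\}\times[2^{-j-2},2^{-j}],\qquad x\in I_l\text{ an odd multiple of }2^{-lj-1}. \]
Let $U$ be the square $(0,1)^2$ with all the slits removed. Distinct slits have distinct dyadic abscissae. Only finitely many reach any given positive height, and none rises above $1/4$. Thus $U$ is open and connected.

\emph{Step 1: $U$ has modulus $h$.} Let $\e\le\e_2$ and $Y=Y(\e)$, so that $Y>4\e$. Call a slit \emph{tall} if $2^{-j}\ge Y$. For a tall slit of type $(l,j)$ we have $Y(\e)<Y(\e_l)$. Hence $\e<\e_l$ and $2^{-lj-1}\ge Y^l/2>2\e$. It follows that the abscissae of two tall slits differ by more than $2\e$.

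Suppose $\dia(p,q)<\e$. The vertical strip of half-width $\e$ about $p$ meets at most one tall slit. If $p$ has height greater than $2Y$, then the open square of half-side $\e$ about $p$ meets $U$ in a rectangle with at most one segment removed. Since $p$ and $q$ lie in the same component of this set, $\len(p,q)\le7\e\le h(\e)$.

Otherwise both points have height at most $3Y$. No slit contains both the heights $Y$ and $5Y$, so the strip can be crossed horizontally at one of them. Move $p$ and $q$ slightly to irrational abscissae, go vertically to that height, and cross. This gives $\len(p,q)\le12Y=h(\e)$.

\emph{Step 2: a chain $J_l\in\hB^2$.} Fix $l$ and write $I_l=(a,b)$. For $f\in\B^2$ put
\[ T^y(f)=f(b,y)-f(a,y)-\int_a^b\p_xf(x,y)\,dx . \]
By Lemma \ref{lem:KS}, $T^y\in\hB^2$. The vertical lines through $a$, through $b$, and through almost every $x$ meet no slit. Hence $\|T^y-T^{y'}\|_{B^2}\le3|y-y'|$, and $J_l=\lim_{y\to0}T^y$ exists in $\hB^2$.

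\emph{Step 3: $J_l$ vanishes on $\B^{l+1}$.} Let $\|f\|_{l+1}\le1$. The number $T^y(f)$ is the sum of the jumps of $f(\cdot,y)$ across the slits over $I_l$ which contain the height $y$. These slits have $y\le2^{-j}\le4y$, so there are at most $3y^{-l}$ of them.

Let $x_0$ be the abscissa of one of them. For small irrational $t>0$ put $F_t(v)=f(x_0+t,v)-f(x_0-t,v)$. Then $F_t^{(l)}$ is $2$-Lipschitz on $(0,1)$. At any fixed height below the slit, $F_t,\dots,F_t^{(l)}$ tend to $0$ with $t$. By Taylor's formula the jump at height $y$ is at most $2y^{l+1}$ in size. So $|T^y(f)|\le6y$, and $J_l(f)=0$.

\emph{Step 4: $J_l$ does not vanish on $\B^l$.} Let $G(x)$ be the length of $I_l\cap(0,x)$. Let $G_j(x)$ be $2^{-lj}$ times the number of slits of type $(l,j)$ to the left of $x$. Then $|G_j-G|\le2^{-lj}$, and $G_j=G$ at $a$ and at $b$. Choose $\psi\in C_c^\infty((1/4,1))$ with $\sum_{j\in\mathbb Z}\psi(2^jy)=1$ for $y>0$, and put
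\[ g(x,y)=\sum_{j\ge j_l}\psi(2^jy)\,G_j(x). \]
Each term jumps only across slits, so $g$ is smooth on $U$ and $\p_xg=0$ there. For $y\ge2^{-j_l-1}$ only the first term is present. For smaller $y$,
\[ g-G=\sum_{j\ge j_l}\psi(2^jy)(G_j-G), \]
with at most two nonzero terms. The $i$-th derivative in $y$ of the $j$-th term is at most $C2^{(i-l)j}$ in size. Hence $g\in\B^l$, and $J_l(g)=b-a\ne0$.

We have shown that $J_l\in\ker u^2\setminus\ker u^{2,l}$ for every $l\ge2$. By Lemma \ref{lem:baire}, $\pB$ is not Hausdorff.
\end{proof}

\subsection{Labyrinths}
Let $l\ge1$, let $\delta\le1/2$ be a power of $2$, and put $N=\delta^{-l}$. Take a horizontal corridor of height $\delta$, and a square in it with coordinates $(x,y)\in[0,\delta]^2$. At $2N$ equally spaced interior abscissae, remove alternately the lower segment $0\le y\le2\delta/3$ and the upper segment $\delta/3\le y\le\delta$. We call the result a \emph{labyrinth of size $\delta$ and order $l$}. Its entrance and exit are the midpoints of the left and right sides of the square.

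\begin{lem}\label{lem:lab}\mbox{}
\begin{enumerate}
\item The entrance and exit are at $d_{l+1}$ distance at most $C_l\delta$.
\item There is a function $b$ of class $\B$ on the slit corridor, equal to $0$ before the labyrinth and to $1$ after it, with $\|b\|_r\le C_r$ whenever $r\le l$. The constant $C_r$ does not depend on $l$ or $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a): Apply Lemma \ref{lem:path} to a path through the labyrinth of length at most $4N\delta$ and diameter at most $2\delta$.

(b): Let $G_-(x)$ and $G_+(x)$ be the fractions of the lower and of the upper slits lying to the left of $x$. Fix a smooth $\psi$ equal to $1$ on $[0,2/5]$ and to $0$ on $[3/5,1]$. Put
\[ b=\psi(y/\delta)G_-(x)+(1-\psi(y/\delta))G_+(x). \]
This is bounded and smooth off the slits. Since $|G_--G_+|\le1/N$, we have $|D^ib|\le C_i\delta^{l-i}$ for $i\ge1$.
\end{proof}

\begin{example}[An incomplete space over a simply connected domain]\label{ex:plane}
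To the square $(-1,0)\times(0,1)$ attach, for each $l\ge1$, the narrowing corridor
\[ \bigcup_{i\ge1}\,[1-2^{1-i},1-2^{-i})\times(2^{-l},2^{-l}+2^{-l-i}). \]
Put a labyrinth of order $l$ in the middle of each of its rectangles. The resulting domain is bounded and simply connected.

By Lemma \ref{lem:lab}(a), the unit masses at the successive exits in corridor $l$ converge in $\hB^{l+1}$ to a chain $K_l$. Since $|K_l(f)|\le\sup|f|$, the sum $T=\sum_l2^{-l}K_l$ belongs to $\Z$. Let $b_{l,i}\in\B$ be the function of the $i$-th labyrinth in corridor $l$, extended by $1$ beyond it and by $0$ elsewhere. As $i\to\infty$ it tends to zero boundedly in $\B^l$, and yet $T(b_{l,i})=2^{-l}$. By Lemma \ref{lem:KS}, no element of any $\hB^l$ represents $T$. So $\pB_k(U)$ is not complete.
\end{example}

\subsection{A completion which is not an inductive limit}
One might hope to cure such examples by choosing larger Banach spaces. In general this is impossible.

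\begin{thm}\label{thm:norepair}
There is a bounded domain $U\subset\R^3$ such that, for $0\le k\le3$,
\begin{enumerate}
\item $\pB_k(U)$ is Hausdorff, and each bounded subset is the image of a bounded subset of some $\hB_k^r(U)$;
\item $\pB_k(U)$ contains a Cauchy sequence of Dirac chains with no limit;
\item the completion of $\pB_k(U)$ is not bornological, and so it is not a locally convex inductive limit of any family of normed spaces.
\end{enumerate}
\end{thm}
\begin{proof}
Choose integers $l_\nu$ with $1\le l_\nu\le\nu$, for $\nu\ge1$, so that every positive integer occurs infinitely often. Put $\delta_\nu=2^{-\nu-2}$ and $H_\nu=(2\delta_\nu,3\delta_\nu)$. Let $A_\nu$ be the corridor $[0,3/l_\nu)\times H_\nu$, with a labyrinth of size $\delta_\nu$ and order $l_\nu$ whose entrance is at $x=1/l_\nu$. Define \emph{floors} and \emph{shafts} by
\begin{align*}
F_j&=\Big(\big((-1,0)\times(0,1)\big)\cup A_1\cup\dots\cup A_j\Big)\times H_j,\\
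R_\nu&=(2/l_\nu,3/l_\nu)\times H_\nu\times(0,1).
\end{align*}
Let $U$ be their union. The floors are disjoint, and $R_\nu$ joins the floors $F_j$ with $j\ge\nu$. The \emph{wings} $W_\nu=U\cap\{x>0,\ y\in H_\nu\}$ are also disjoint, and floors and wings together cover $U$.

Each floor and each wing, taken as an open set by itself, satisfies $\len\le C\dia$ at small scales. For a floor this holds because it is the product of an interval with a plane domain bounded by finitely many segments. A path in $W_\nu$ which avoids $R_\nu$ stays in one floor, where the same bound holds uniformly in $j$. If a path of small diameter meets $R_\nu$, its ends are joined to this convex set by short segments parallel to the $x$-axis. Hence all floors and wings are tame with the same exponents $s=1$, $\theta=1/2$.

\emph{Step 1: partitions of unity.} On $W_\nu$ let $a_\nu=\beta(l_\nu x)$, with $\beta$ as in \S\ref{sec:plane}, and let $b_\nu$ be the function of Lemma \ref{lem:lab}(b). Extend both by zero. They belong to $\B(U)$ and equal $1$ on $R_\nu$. Given $r$, put
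\[
w_\nu=\begin{cases}a_\nu,&l_\nu\le r,\\ b_\nu,&l_\nu>r,\end{cases}
\qquad
e_j=1_{F_j}\Big(1-\sum_{\nu\le j}w_\nu\Big).
\]
The frontier of $F_j$ in $U$ lies in $R_1\cup\dots\cup R_j$, where the bracket vanishes. So $e_j\in\B(U)$. The functions $w_\nu$ and $e_j$ form a locally finite partition of unity $\Phi_r$, which has overlap at most two and is bounded in $\B^r$. Each $\phi\in\Phi_r$ has its support, relative to $U$, in a wing or floor $V_\phi$.

\emph{Step 2: the operators $\Pi_r$.} Let $T\in\Z(U)$ with $|T|_r<\infty$. For $\phi\in\Phi_r$, the formula $T_\phi(f)=T(\phi f)$ defines an element of $\Z(V_\phi)$. Finite sums $\sum\phi f_\phi$ with $\|f_\phi\|_r\le1$ are uniformly bounded in $\B^r(U)$, so
\[ \sum_\phi|T_\phi|_r\le C_r|T|_r . \]
Proposition \ref{prop:lift} gives $LT_\phi\in\hB^{r'}(V_\phi)$ of norm at most $|T_\phi|_r$, with $r'=2r+2$ for every $\phi$. Inclusion of open sets does not increase $B^{r'}$ norms. Hence $L_rT=\sum_\phi LT_\phi$ converges in $\hB^{r'}(U)$, and
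\begin{equation}\label{Lr}
\|L_rT\|_{B^{r'}}\le C_r|T|_r .
\end{equation}
This chain represents the functional $\Pi_rT:f\mapsto\sum_{\phi\in\Phi_r}T(\phi f)$.

Suppose $J\in\hB^r(U)$ represents $T$. By Lemma \ref{lem:KS}, $f\mapsto J(\phi f)$ is an element of $\hB^r(V_\phi)$ representing $T_\phi$. Proposition \ref{prop:lift}(b) and bounded convergence in $\B^r$ give
\[ L_rT(f)=\sum_\phi J(\phi f)=J(f),\qquad f\in\B^{r'}(U). \]
Thus $\Pi_rT=T$ in this case. Taking $T=0$ shows that $\pB$ is Hausdorff.

\emph{Step 3: $\Pi_r$ does not depend on $r$.} Let $t>r$, $|T|_r<\infty$ and $f\in\B$. Put $c_\nu=a_\nu-b_\nu$ if $r<l_\nu\le t$, and $c_\nu=0$ otherwise. Then
\begin{equation}\label{fubini}
\Pi_tT(f)-\Pi_rT(f)=\sum_\nu T(c_\nu f)-\sum_j\sum_{\nu\le j}T(1_{F_j}c_\nu f).
\end{equation}
Since $c_\nu$ vanishes on the shafts, the functions $1_{F_j}c_\nu$ belong to $\B$. They have disjoint supports. They are also uniformly bounded in $\B^r$, because $\|a_\nu\|_r\le C_rt^r$ and $\|b_\nu\|_r\le C_r$ when $r<l_\nu\le t$. So the double series converges absolutely.

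For fixed $\nu$, the series $\sum_{j\ge\nu}1_{F_j}c_\nu f$ converges to $c_\nu f$ boundedly in $\B$. As $T\in\Z$, summing first over $j$ shows that \eqref{fubini} vanishes.

The $\Pi_r$ therefore define a single linear map $\Pi:\Z\to\Z$, which is the identity on $\iota(\pB)$ by Step 2. Every bounded subset of $\Z$ is bounded in some $|\cdot|_r$. By \eqref{Lr}, its image under $\Pi$ is represented by a bounded subset of $\hB^{r'}$. This completes the proof of (a), and shows that $\Pi$ takes bounded sets to bounded sets.

\emph{Step 4: a Cauchy sequence.} Let $p_j=(-2^{-j},\frac52\delta_j,\frac52\delta_j)\in F_j$. Fix $\nu$, write $l=l_\nu$, and let $j,j'\ge\nu$. We can travel from $p_j$ along corridor $\nu$ of floor $j$, through the shaft $R_\nu$, and back along floor $j'$ to $p_{j'}$. Since $2^{-\nu}\le1/l$, the part of this route outside the two labyrinths has length at most $C/l$, with $C$ absolute. By Lemma \ref{lem:lab}(a),
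\[ |f(p_j)-f(p_{j'})|\le\frac Cl\,\|f\|_1+C_l\,\delta_\nu\|f\|_{l+1}. \]
Given a bounded subset of $\B$, choose first $l$ large, and then $\nu$ large with $l_\nu=l$. The right side is then uniformly small. So $(p_j;1)$ is a Cauchy sequence, and it has a limit $T\in\Z$ with $|T|_1\le1$ and $T(1)=1$.

Each $\phi\in\Phi_1$ vanishes at $p_j$ for all large $j$. Hence $\Pi T=0\ne T$, and $T\notin\iota(\pB)$. This proves (b).

Finally, $\Pi$ agrees with the identity on the dense subspace $\iota(\pB)$ but not on all of $\Z$, so it is discontinuous. Since it is bounded, $\Z$ is not bornological. Inductive limits of normed spaces are bornological, and (c) follows.
\end{proof}

\end{document}
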